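\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inlaw}{\xrightarrow{\,d\,}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{The smoothness of the distance profile\\ in discrete and continuum random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distance profile of the Brownian continuum random tree is the density, given the tree, of the distance between two random points. Berzunza Ojeda and Janson \cite{BJ} proved that it is H\"older continuous of every order below one, and asked whether it is Lipschitz and whether it is continuously differentiable. We answer both questions affirmatively, and show that the derivative is H\"older continuous of order $\alpha$ if and only if $\alpha<1/2$. We also prove that the discrete derivative of the distance profile of a conditioned Galton--Watson tree converges uniformly after rescaling, under a finite variance only. The proof computes moments by summing over spanned subtrees, as was done for the $k$-cut model in \cite{BCH}. It applies to trees with prescribed degrees, and shows that the distance profile of a stable tree of index less than two is Lipschitz but has a dense set of corners.
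\end{abstract}

\section{Introduction and main result}

Let $T$ be a finite tree with graph distance $d$. Its \emph{distance profile} is the sequence
\[
\Lambda_T(j):=\#\{(u,v)\in T\times T: d(u,v)=j\},\qquad j\ge 0.
\]
It is the sum, over all choices of a root, of the usual height profile, which counts the vertices in each generation. We are interested in the case where $T$ is large and random. Let $\xi$ be an aperiodic random variable with values in $\{0,1,2,\dots\}$ and
\begin{equation}\label{eq:xi}
\E[\xi]=1,\qquad 0<\sigma^2:=\operatorname{Var}(\xi)<\infty .
\end{equation}
Let $\T_n$ be a Galton--Watson tree with offspring $\xi$, conditioned to have $n$ vertices. By a theorem of Aldous \cite[Theorem 23]{Aldous}, the tree $\T_n$, with distances multiplied by $\sigma/\sqrt n$ and with the uniform measure on its vertices, converges in distribution to the Brownian continuum random tree (CRT). This is the measured real tree $(\cT,d,\mu)$ coded by twice a normalized Brownian excursion.

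The height profile of $\T_n$ is well understood. After rescaling, it converges to the local time of the excursion (Drmota and Gittenberger \cite{DG}, Pitman \cite{Pitman}), a function as rough as Brownian motion. For distances between pairs of vertices, Janson \cite{JansonWiener} found the limit law of their sum, the Wiener index, and Devroye and Janson \cite{DJ} proved that $\E[\Lambda_{\T_n}(j)]=O(nj)$ uniformly in $j\ge1$. The strongest results known to us are those of Berzunza Ojeda and Janson \cite{BJ}. They showed that, almost surely, the image of $\mu\otimes\mu$ under $d$ has a continuous density $\Lambda$, called the distance profile of the CRT, and that $\Lambda$ is the scaling limit of $\Lambda_{\T_n}$. They also proved that $\Lambda$ is H\"older continuous of every order $\alpha<1$ and differentiable almost everywhere. They left two questions open: is $\Lambda$ Lipschitz, and is it continuously differentiable on $(0,\infty)$?

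Our main result settles both questions and gives the exact H\"older regularity. We denote by $D[0,\infty]$ the Skorokhod space of c\`adl\`ag functions on the compactified half-line. Convergence in this space to a continuous limit is uniform convergence.

\begin{theorem}\label{thm:main}
The distance profile $\Lambda$ of the Brownian CRT $\cT$ has the following properties almost surely.
\begin{itemize}
\item[(i)] It is continuously differentiable on $[0,\infty)$, with right derivative $\Lambda'(0)=1$, and it is Lipschitz.
\item[(ii)] For every even $r\ge2$ and every $t\ge0$, as $h\to0$ along the negative powers of $2$,
\begin{equation}\label{eq:power}
h^{1-r/2}\sum_{0\le i<t/h}\bigl(\Lambda'((i+1)h)-\Lambda'(ih)\bigr)^r\longrightarrow (r-1)!!\int_0^t(2\Lambda(x))^{r/2}\dd x .
\end{equation}
\item[(iii)] The function $\Lambda'$ is H\"older continuous of every order $\alpha<1/2$. It is not H\"older continuous of order $1/2$ on any non-degenerate subinterval of $[0,\diam\cT]$, and it is non-differentiable at almost every point of $\{\Lambda>0\}$.
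\end{itemize}
Furthermore, if $\xi$ satisfies \eqref{eq:xi}, then as $n\to\infty$, jointly with the convergence of the trees,
\begin{equation}\label{eq:GW}
\left(\frac{\Lambda_{\T_n}(\lfloor x\sqrt n/\sigma\rfloor+2)-\Lambda_{\T_n}(\lfloor x\sqrt n/\sigma\rfloor+1)}{\sigma^2 n}\right)_{x\ge0}\inlaw \Lambda'\qquad\text{in } D[0,\infty].
\end{equation}
\end{theorem}

Thus averaging the height profile over the root gains exactly one derivative. The case $r=2$ of \eqref{eq:power} says that $\Lambda'$ has quadratic variation $2\Lambda(x)\dd x$. If $\Lambda$ is extended by zero to the negative axis, it has a corner at the origin, as was observed in \cite{BJ}.

The two questions have different answers outside the Brownian case. Theorem \ref{thm:general} below deals with limits of uniform trees with prescribed degrees. Their distance profiles are always Lipschitz, but each pair of vertices of macroscopic degree creates a corner. This applies to stable trees and to inhomogeneous continuum random trees.

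Our approach comes from the analysis of the $k$-cut model by Berzunza, Cai and Holmgren \cite{BCH}, which extends that of Janson \cite{JansonCut}. There, the $q$-th moment of the number of records is written as a sum over $q$-tuples of vertices. The contribution of a tuple depends only on the lengths in the subtree that it spans, and the moment becomes an integral over these lengths. To use this idea for a derivative, give each vertex the weight $\kappa_v:=\deg(v)-2$. An elementary count (Lemma \ref{lem:identity}) shows that
\begin{equation}\label{eq:identity}
\Lambda_T(m+2)-\Lambda_T(m+1)=\sum_{(u,v):\,d(u,v)\le m}\kappa_u\kappa_v-4,\qquad m\ge0 .
\end{equation}
The $q$-th moment of an increment of the left-hand side is therefore a sum over $2q$-tuples, which we sort by the shape and the edge lengths of the spanned subtree.

The new difficulty is that the terms have signs. In $\T_n$, the sum in \eqref{eq:identity} has about $n^2$ terms, and we must show that it has order $n$. We obtain the cancellation by conditioning on the degrees and summing exactly over the leaves of the spanned subtree, before taking absolute values. The conditioning also removes any need for higher moments of $\xi$. The resulting bound is the one we would get if the edges of the spanned subtree had independent geometric lengths.

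Informally, the exponent $1/2$ now arises as follows. The $2r$-th moment of $\Lambda'(x+h)-\Lambda'(x)$ involves $2r$ paths whose lengths all lie in $(x,x+h]$. Each linearly independent constraint on the edge lengths costs a factor $h$. In the absence of large degrees, only configurations in which no point is an endpoint of three paths matter. Such a configuration gives at least $r$ independent constraints, so the moment is $O(h^r)$.

Section \ref{sec:prelim} proves the moment estimate and a general limit theorem. Section \ref{sec:proof} deduces Theorem \ref{thm:main}. Section \ref{sec:appl} treats stable trees and inhomogeneous continuum random trees.

\section{Preliminary results}\label{sec:prelim}

In this section we work with trees on the vertex set $[n]:=\{1,\dots,n\}$. A random such tree is called \emph{uniform given its degrees} if the probability of each tree depends only on its degree sequence. For $\delta>0$, we write $\delta T$ for the tree $T$ with distance $\delta d$ and the uniform probability measure on its vertices. The \emph{distance law} of a metric measure space is the law of the distance between two independent random points. It is a continuous function of the space in the Gromov--Prokhorov topology \cite{GPW}. The goal of the section is the following theorem.

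\begin{theorem}\label{thm:general}
Let $T_n$ be a random tree on $[n]$ that is uniform given its degrees, and let $s_n:=(\sum_v(\deg(v)-2)^2)^{1/2}$. Let $b_n\to\infty$ be deterministic, with $\delta_n:=b_n/n\to0$. Suppose that, as $n\to\infty$ (possibly along a subsequence),
\begin{itemize}
\item[(a)] the sequences $s_n/b_n$ and $b_n/s_n$ are tight;
\item[(b)] $\delta_nT_n\inlaw\cT$ in the Gromov--Prokhorov topology, for some random metric measure space $\cT$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] Almost surely, the distance law of $\cT$ has a Lipschitz density $\Lambda$ on $[0,\infty)$, with $\Lambda(0)=0$ and with a c\`adl\`ag right derivative $\Lambda'$. Jointly with (b), we have $Y_n\inlaw\Lambda'$ in $D[0,\infty]$, where
\[
Y_n(x):=b_n^{-2}\bigl(\Lambda_{T_n}(\lfloor x/\delta_n\rfloor+2)-\Lambda_{T_n}(\lfloor x/\delta_n\rfloor+1)\bigr).
\]
\item[(ii)] List the vertices as $v_{n,1},v_{n,2},\dots$ by non-increasing degree. Suppose that, jointly with (b) and for all $i<j$,
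\begin{equation}\label{eq:hubs}
\deg(v_{n,i})/b_n\inlaw\theta_i,\qquad \delta_n d(v_{n,i},v_{n,j})\inlaw\rho_{ij}\in[0,\infty].
\end{equation}
Then, almost surely, the numbers $\rho_{ij}$ with $i<j$ and $\theta_j>0$ are distinct points of $(0,\infty)$. The function $\Lambda'$ jumps by $2\theta_i\theta_j$ at each such $\rho_{ij}$, and it has no other jumps.
\end{itemize}
\end{theorem}

By (a), the convergence \eqref{eq:hubs} always holds along a subsequence.

We need several lemmas before the proof. Until further notice, $T$ is uniformly distributed among the trees on $[n]$ with a fixed degree sequence. Set
\[
a_v:=\deg(v)-1,\qquad \kappa_v:=a_v-1,\qquad s^2:=\sum_v\kappa_v^2,\qquad \kappa_*:=\max_v|\kappa_v|,\qquad \eps:=\frac sn,
\]
and $N:=n-2$. Then $\sum_va_v=N$ and $\sum_v\kappa_v=-2$. Let $n_+:=\sum_{\kappa_v>0}\kappa_v$. The tree has $n_++2$ leaves, so $s^2=n_++2+\sum_{\kappa_v>0}\kappa_v^2$. It follows that
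\begin{equation}\label{eq:basic}
s\le n_++2\le n\qquad\text{and}\qquad \sum_{\kappa_v>0}\kappa_v^2\ge\frac{s^2-2}{2}.
\end{equation}
In particular $\eps\le1$. We write $(x)_j:=x(x-1)\cdots(x-j+1)$. Constants denoted by $C$ may change from line to line, and never depend on $n$ or on the degrees.

The first lemma is deterministic. Closely related identities appear in the literature on distance polynomials of trees; see Gutman \cite{Gutman}.

\begin{lemma}\label{lem:identity}
Every tree with at least two vertices satisfies \eqref{eq:identity}.
\end{lemma}

\begin{proof}
Let $j\ge1$. A path of length $j$ from $u$ to $v$ can be extended by one edge in $a_u$ ways at $u$ and in $a_v$ ways at $v$. Summing over the ordered pairs at distance $j$, we get $\Lambda_T(j+1)=\sum a_u=\sum a_v$ and $\Lambda_T(j+2)=\sum a_ua_v$. Hence
\[
\Lambda_T(j+2)-2\Lambda_T(j+1)+\Lambda_T(j)=\sum_{(u,v):\,d(u,v)=j}\kappa_u\kappa_v .
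\]
Also $\Lambda_T(2)-\Lambda_T(1)=\sum_v\deg(v)(\deg(v)-2)=\sum_v\kappa_v^2-4$. Now sum over $1\le j\le m$.
\end{proof}

The second lemma is a standard consequence of the formula $N!/\prod_va_v!$ for the number of trees with given degrees \cite{Moon}.

\begin{lemma}\label{lem:subtree}
Let $t$ be a tree with $m$ edges, $1\le m\le N$, whose vertices belong to $[n]$. Then
\begin{equation}\label{eq:subtree}
\Prob(t\subset T)=\frac{1}{(N)_m}\Bigl(-\sum_{v\notin t}\kappa_v\Bigr)\prod_{v\in t}(a_v)_{\deg_t(v)-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $f_v:=\deg(v)-\deg_t(v)$ for $v\in t$, and
\[
f:=\sum_{v\in t}f_v=2+\sum_{v\in t}\kappa_v=-\sum_{v\notin t}\kappa_v .
\]
If some $f_v$ is negative, both sides of \eqref{eq:subtree} vanish. The same is true if $f=0$, because $t$ has fewer than $n$ vertices. Otherwise, contract $t$ to one vertex of degree $f$. There are $(N-m)!/((f-1)!\prod_{v\notin t}a_v!)$ possible contracted trees. Each comes from $f!/\prod_{v\in t}f_v!$ trees containing $t$. Dividing the product by $N!/\prod_va_v!$ gives the claim.
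\end{proof}

The unbranched parts of a subtree will be controlled by a birthday problem. This link between distances and first repeats goes back to Camarri and Pitman \cite{CP}, and bounds similar to \eqref{eq:repeat} below appear in \cite{ABHK,BR}. For $\mathbf x=(x_1,\dots,x_h)\in[n]^h$, let $K(\mathbf x):=\sum_i\kappa_{x_i}$.

\begin{lemma}\label{lem:birthday}
Let $p\in\N$, $s\ge10p$ and $0\le h\le N$. Put $\eta:=(N-h)/N$. Then
\[
\frac1{(N)_h}\sum_{x_1,\dots,x_h\ \mathrm{distinct}}a_{x_1}\cdots a_{x_h}\,e^{K(\mathbf x)/(400s)}\le 2e^{-\eps h/128}\min\{1,2\eta\}^{2p}.
\]
\end{lemma}

\begin{proof}
Take $N$ balls, $a_v$ of them of colour $v$, and put them in a uniformly random order. Let $A_h$ be the event that the first $h$ balls have distinct colours, and let $K$ be the sum of $\kappa$ over the colours of these $h$ balls, counted with multiplicity. The left-hand side equals $\E[e^{K/(400s)};A_h]$. We combine three estimates.

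First, $K/s$ is the sum of a sample without replacement from a population of numbers in $[0,1]$. The mean of the population is $\sum_va_v\kappa_v/(sN)=(s^2-2)/(sN)\le2\eps$. Exponential moments can only increase when we sample with replacement \cite[Theorem 4]{Hoeffding}. Therefore
\begin{equation}\label{eq:expK}
\E[e^{K/(200s)}]\le\bigl(1+2\eps(e^{1/200}-1)\bigr)^h\le e^{\eps h/64}.
\end{equation}

Second, let $\pi:=h/(2N)$, and let $B$ be an independent binomial variable with parameters $(N,\pi)$. Then $\Prob(B\le h)\ge1/2$, so $\Prob(A_h)\le2\Prob(A_B)$. Each ball is among the first $B$ independently with probability $\pi$. Hence
\[
\Prob(A_B)=\prod_{\kappa_v>0}(1-\pi)^{\kappa_v}(1+\pi\kappa_v)\le\exp\Bigl(-\sum_{\kappa_v>0}\frac{\pi^2\kappa_v^2}{2(1+\pi s)}\Bigr)\le\exp\Bigl(-\frac{\pi^2s^2}{8(1+\pi s)}\Bigr).
\]
Here we used $y-\ln(1+y)\ge y^2/(2(1+y))$ for $y\ge0$, and then \eqref{eq:basic}. Since $y^2/(1+y)\ge y-1$ and $\pi s\ge\eps h/2$, we obtain
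\begin{equation}\label{eq:repeat}
\Prob(A_h)\le3e^{-\eps h/16}.
\end{equation}

Third, on $A_h$, all balls of a given colour except at most one lie in the last $N-h$ positions. There are $\prod_{\kappa_v>0}a_v\le2^{n_+}$ ways to set aside one ball of each colour. The other $n_+$ balls all lie in the last $N-h$ positions with probability at most $\eta^{n_+}$. By \eqref{eq:basic} we have $n_+\ge8p$, and so
\begin{equation}\label{eq:late}
\Prob(A_h)\le\min\{1,2\eta\}^{8p}.
\end{equation}

By the Cauchy--Schwarz inequality, $\E[e^{K/(400s)};A_h]\le\E[e^{K/(200s)}]^{1/2}\,\Prob(A_h)^{1/4}\,\Prob(A_h)^{1/4}$. We bound the three factors by \eqref{eq:expK}, \eqref{eq:repeat} and \eqref{eq:late}.
\end{proof}

We come to the main estimate. Let $\mathbf u=(u_1,\dots,u_p)$ be vertices of $T$, not all equal. Take the subtree that they span, put the mark $i$ on $u_i$, and suppress all unmarked vertices of degree two in this subtree. The resulting marked tree $\tau$, up to isomorphism, is the \emph{shape} of $\mathbf u$. Each edge of $\tau$ stands for a path in $T$, and the lengths of these paths form a vector $\ell\in\N^{E(\tau)}$. We call $(\tau,\ell)$ the \emph{type} of $\mathbf u$, and write $|\ell|$ for the sum of the lengths.

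All leaves of a shape are marked, so a shape has no non-trivial automorphism. It has at most $p$ leaves, at most $p$ other vertices, and fewer than $2p$ edges. In particular, there are finitely many shapes for each $p$.

\begin{lemma}\label{lem:signed}
Let $p\ge2$ and $s\ge10p$. For every shape $\tau$ with $p$ marks and $k$ edges, and every $\ell\in\N^{E(\tau)}$,
\begin{equation}\label{eq:signed}
\Bigl|\E\sum_{\mathbf u\ \mathrm{of\ type}\ (\tau,\ell)}\kappa_{u_1}\cdots\kappa_{u_p}\Bigr|\le C_p\,s^p\,\eps^{k}e^{-\eps|\ell|/128}.
\end{equation}
If some vertex of $\tau$ carries at least three marks, the right-hand side may be multiplied by $\kappa_*/s$.
\end{lemma}

\begin{proof}
Let $m:=|\ell|$. Subdivide the edges of $\tau$ according to $\ell$. This adds $h:=m-k$ vertices of degree two and gives a tree $t$ with $m$ edges. The tuples of type $(\tau,\ell)$ correspond bijectively to the injections $\phi:V(t)\to[n]$ with $\phi(t)\subset T$. Since $T$ has more than $p$ leaves, there are no such injections if $m\ge n-1$. So assume $m\le N$.

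Let $\mu_w$ be the number of marks on a vertex $w$ of $t$, and let $g_w$ be its degree in $t$. By Lemma \ref{lem:subtree}, the expectation in \eqref{eq:signed} equals
\begin{equation}\label{eq:expand}
\frac1{(N)_m}\sum_{\phi}\Bigl(-\sum_{v\notin\phi(t)}\kappa_v\Bigr)\prod_{w\in t}\kappa_{\phi(w)}^{\mu_w}\,(a_{\phi(w)})_{g_w-1},
\end{equation}
where the sum is over all injections and $0^0=1$. We sum successively over the images of the leaves, of the other vertices of $\tau$, and of the $h$ added vertices.

\emph{The leaves.} Fix the images of all vertices that are not leaves. Let $R$ be the set of these images, and let $\mathbf x=(x_1,\dots,x_h)$ list the images of the added vertices. We may assume that $\kappa_v\ge0$ on $R$, since otherwise a falling factorial in \eqref{eq:expand} vanishes. If $w_1,\dots,w_l$ are the leaves, the part of \eqref{eq:expand} that remains to be summed is
\begin{equation}\label{eq:leaves}
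-\sum_{v_0,\dots,v_l\notin R\ \mathrm{distinct}}\kappa_{v_0}\,\kappa_{v_1}^{\mu_{w_1}}\cdots\kappa_{v_l}^{\mu_{w_l}} .
\end{equation}
Let $P_j:=\sum_{v\notin R}\kappa_v^j$. By M\"obius inversion over the partitions of $\{0,\dots,l\}$, the sum \eqref{eq:leaves} is a linear combination of products $P_{j_1}P_{j_2}\cdots$ with $j_1+j_2+\dots=1+\sum_i\mu_{w_i}$. The number of products and their coefficients are bounded in terms of $p$. We have $|P_j|\le s^j$ for $j\ge2$. The cancellation occurs in $P_1$: since the weights of all vertices add up to $-2$,
\[
|P_1|=2+\sum_{v\in R}\kappa_v\le2+ps+K(\mathbf x).
\]
So the absolute value of \eqref{eq:leaves} is at most
\begin{equation}\label{eq:leafbound}
C_p\,s^{1+\sum_i\mu_{w_i}}\bigl(1+K(\mathbf x)/s\bigr)^{p+1}\le C_p\,s^{1+\sum_i\mu_{w_i}}e^{K(\mathbf x)/(400s)} .
\end{equation}
If a leaf carries three or more marks, every product contains some $P_j$ with $j\ge3$. As $|P_j|\le\kappa_*s^{j-1}$, we then gain a factor $\kappa_*/s$.

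\emph{The other vertices of $\tau$.} All remaining terms are non-negative, so we may let the images of these vertices range freely over $[n]$. Such a vertex $w$ has $g_w\ge2$ and $\mu_w+g_w\ge3$. Thus $\kappa_v^{\mu_w}(a_v)_{g_w-1}$ vanishes unless $a_v\ge2$, in which case $a_v\le2\kappa_v$. Consequently
\begin{equation}\label{eq:inner}
\sum_v\kappa_v^{\mu_w}(a_v)_{g_w-1}\le2\sum_v|\kappa_v|^{\mu_w+g_w-1}\le2s^{\mu_w+g_w-1}.
\end{equation}
Again we gain a factor $\kappa_*/s$ if $\mu_w\ge3$. Since $\sum_{w\in\tau}(g_w-1)=k-1$, the powers of $s$ in \eqref{eq:leafbound} and \eqref{eq:inner} add up to $p+k$.

\emph{The added vertices.} We have $(N)_m=(N)_h(N-h)_k$. By Lemma \ref{lem:birthday}, the absolute value of \eqref{eq:expand} is at most
\[
C_p\,s^{p+k}\,e^{-\eps h/128}\,\frac{\min\{1,2\eta\}^{2p}}{(N-h)_k}.
\]
Since $N-h\ge k$, we have $(N-h)_k\ge(\eta N/k)^k$. As $k\le2p$, the fraction is at most $(2k/N)^k\le C_pn^{-k}$. Finally, $\eps h\ge\eps m-2p$.
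\end{proof}

We now specialize to sums over pairs. A \emph{pair} is a set $e=\{u,v\}$ of two distinct vertices. For a pair $e$ and a set $I\subset\R$, define
\[
w_e:=\frac{2\kappa_u\kappa_v}{s^2},\qquad d(e):=d(u,v),\qquad X(I):=\sum_{e:\,d(e)\in I}w_e .
\]
Note that $\sum_ew_e^2\le2$. By Lemma \ref{lem:identity}, and since $\Lambda_T$ eventually vanishes,
\begin{equation}\label{eq:LX}
s^{-2}\bigl(\Lambda_T(m+2)-\Lambda_T(m+1)\bigr)=1-4s^{-2}+X((0,m])=-X((m,\infty)).
\end{equation}
A tuple of pairs $(e_1,\dots,e_q)$ is the edge list of a loopless multigraph. We call this multigraph, with its edges labelled $1,\dots,q$ and its vertices unlabelled, the \emph{pattern} of the tuple. Let $\lambda_q$ be the measure carried by $\N$ with
\[
\lambda_q(\{j\}):=\eps\,e^{-\eps j/(256q)} .
\]
Its total mass is at most $256q$. The next lemma says that, for the purpose of upper bounds, the distances along an acyclic part of the pattern behave like independent variables.

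\begin{lemma}\label{lem:forest}
Let $q\in\N$ and $s\ge20q$. Let $H$ be a pattern with $q$ edges, in which the edges labelled $i_1,\dots,i_r$ form a forest. Let $F:\N^q\to\R$ and $G:\N^r\to[0,\infty)$ satisfy $|F(j_1,\dots,j_q)|\le G(j_{i_1},\dots,j_{i_r})$. Then
\[
\Bigl|\E\sum_{(e_1,\dots,e_q)\ \mathrm{of\ pattern}\ H}w_{e_1}\cdots w_{e_q}\,F(d(e_1),\dots,d(e_q))\Bigr|\le C_q\int G\dd\lambda_q^{\otimes r}.
\]
If $H$ has a vertex of degree at least three, the right-hand side may be multiplied by $\kappa_*/s$.
\end{lemma}

\begin{proof}
Write $e_i=\{u_{2i-1},u_{2i}\}$. The factors $2$ in the weights account for the two orders of each pair. So the sum is $s^{-2q}$ times a sum of $\kappa_{u_1}\cdots\kappa_{u_{2q}}F$ over $2q$-tuples of vertices. The shape $\tau$ of a tuple determines its pattern, and the degree of a vertex of $H$ is its number of marks in $\tau$. Moreover $d(e_i)=\langle y_i,\ell\rangle$, where $y_i\in\{0,1\}^{E(\tau)}$ is the indicator of the path between the marks $2i-1$ and $2i$.

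The vectors $y_{i_1},\dots,y_{i_r}$ are linearly independent. Indeed, modulo $2$, the boundary of $y_i$ is the sum of the two endpoints of $e_i$. The boundaries of the edges of a forest are linearly independent modulo $2$. Hence so are $y_{i_1},\dots,y_{i_r}$, and some $r\times r$ minor of their matrix is odd.

Fix $j_1,\dots,j_r$, and let $k$ be the number of edges of $\tau$. A vector $\ell$ with $\langle y_{i_a},\ell\rangle=j_a$ for all $a$ is determined by its $k-r$ coordinates outside this minor. It also satisfies $|\ell|\ge(j_1+\dots+j_r)/q$. The sum of $\eps^ke^{-\eps|\ell|/128}$ over all such $\ell$ is therefore at most
\[
\eps^re^{-\eps(j_1+\dots+j_r)/(256q)}\Bigl(\sum_{l\ge1}\eps e^{-\eps l/256}\Bigr)^{k-r}\le C_q\prod_{a=1}^r\lambda_q(\{j_a\}).
\]
The result follows from Lemma \ref{lem:signed} with $p=2q$, on summing over $j_1,\dots,j_r$ and over the shapes.
\end{proof}

We record the consequences that we need. Write $\lambda:=\lambda_4$, so that $\lambda_2\le\lambda$.

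\begin{lemma}\label{lem:moments}
Suppose that $s\ge80$. For disjoint sets $I,J\subset\R$,
\begin{align}
\E[X(I)^2]+\E\sum_{e:\,d(e)\in I}w_e^2&\le C\lambda(I),\label{eq:second}\\
\E[X(I)^2X(J)^2]&\le C\lambda(I)\lambda(J).\label{eq:fourth}
\end{align}
For every integer $m_0\ge0$ and every $z>0$,
\begin{equation}\label{eq:tail}
\Prob\Bigl(\max_{m\ge m_0}|\Lambda_T(m+2)-\Lambda_T(m+1)|>zs^2\Bigr)\le C(z^{-2}+z^{-4})\,e^{-\eps m_0/1024}.
\end{equation}
Finally, if $r\ge2$, $s\ge40r$ and $\varphi:\N\to[-1,1]$, then
\begin{equation}\label{eq:jumps}
\E\Bigl[\Bigl(\sum_{j\ge1}\varphi(j)X(\{j\})^r-\sum_e\varphi(d(e))\,w_e^r\Bigr)^2\Bigr]\le C_r\,\eps .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:second}, apply Lemma \ref{lem:forest} with $q=2$ and a forest of one edge. For \eqref{eq:fourth}, expand the product as a sum over $(e_1,\dots,e_4)$ with $d(e_1),d(e_2)\in I$ and $d(e_3),d(e_4)\in J$. Since $I$ and $J$ are disjoint, $e_1\ne e_3$. Two distinct pairs always form a forest, so Lemma \ref{lem:forest} applies with $G=\mathbf 1_{I\times J}$.

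For \eqref{eq:tail} we use the following maximal inequality \cite[Theorem 10.1]{Billingsley}. Let $S_0=0,S_1,\dots,S_n$ be random variables, let $M_{ijk}:=\min\{|S_j-S_i|,|S_k-S_j|\}$, and let $c_1,\dots,c_n\ge0$. If $\Prob(M_{ijk}\ge z)\le z^{-4}(\sum_{i<l\le k}c_l)^2$ for all $i\le j\le k$ and $z>0$, then $\Prob(\max M_{ijk}\ge z)\le Cz^{-4}(\sum_lc_l)^2$. By \eqref{eq:fourth}, this applies to $S_j:=X((m_0,m_0+j])$ with $c_l=C\lambda(\{m_0+l\})$. By \eqref{eq:LX}, the maximum in \eqref{eq:tail} equals $s^2\max_j|S_n-S_j|$, and $|S_n-S_j|\le|S_n|+M_{0jn}$. We bound $S_n$ by \eqref{eq:second}, and use $\lambda((m_0,\infty))\le Ce^{-\eps m_0/1024}$.

The difference in \eqref{eq:jumps} is the sum of $\varphi(d(e_1))w_{e_1}\cdots w_{e_r}$ over the tuples with $d(e_1)=\dots=d(e_r)$ in which the pairs are not all equal. Every tuple in the expansion of its square thus contains two distinct pairs with the same distance. Apply Lemma \ref{lem:forest} with $q=2r$, with these two pairs as the forest, and with $G(j,j')=\mathbf 1_{\{j=j'\}}$. This gives the bound $C_r\sum_j\lambda_{2r}(\{j\})^2\le C_r\eps$.
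\end{proof}

\begin{remark}
With $m_0=0$, the inequality \eqref{eq:tail} is a discrete Lipschitz bound that needs no convergence assumption. For every degree sequence with $s\ge80$ and every $z\ge1$, we have $\max_{j\ge1}|\Lambda_T(j+1)-\Lambda_T(j)|\le zs^2$ with probability at least $1-Cz^{-2}$. The order $s^2$ is optimal, since $\Lambda_T(2)-\Lambda_T(1)=s^2-4$.
\end{remark}

We can now prove the general theorem.

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $M>1$, let $\mathcal G_n$ be the event $\{M^{-1}\le s_n/b_n\le M\}$. By (a), $\liminf_n\Prob(\mathcal G_n)$ tends to $1$ as $M\to\infty$. So, to prove tightness or convergence to zero in probability, it is enough to work on $\mathcal G_n$ with $M$ fixed. On this event, for large $n$, we may apply the preceding lemmas conditionally on the degrees, with $\delta_n/M\le\eps\le M\delta_n$. Constants may now depend on $M$. By \eqref{eq:LX},
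\begin{equation}\label{eq:YX}
Y_n(0)=\frac{s_n^2-4}{b_n^2},\qquad Y_n(y)-Y_n(x)=\frac{s_n^2}{b_n^2}\,X((x/\delta_n,y/\delta_n]),\qquad x\le y .
\end{equation}

\emph{Tightness.} Let $x\le y\le z$. If $z-x<\delta_n$, one of the intervals $(x/\delta_n,y/\delta_n]$ and $(y/\delta_n,z/\delta_n]$ contains no integer. Otherwise, each contains at most $2(z-x)/\delta_n$ integers. In both cases \eqref{eq:fourth} gives
\[
\E\bigl[(Y_n(y)-Y_n(x))^2(Y_n(z)-Y_n(y))^2;\mathcal G_n\bigr]\le C(z-x)^2 .
\]
Moreover, $Y_n(0)$ is bounded on $\mathcal G_n$, and $\E[(Y_n(x)-Y_n(0))^2;\mathcal G_n]\le Cx$ by \eqref{eq:second}. By Chentsov's criterion \cite[Theorem VI.4.1]{JS}, these three facts imply tightness in $D[0,\infty)$. By \eqref{eq:tail}, for every $z>0$,
\[
\lim_{A\to\infty}\limsup_{n\to\infty}\Prob\Bigl(\sup_{x\ge A}|Y_n(x)|>z\Bigr)=0 .
\]
Hence $(Y_n)$ is tight in $D[0,\infty]$, and its limit points are bounded and vanish at infinity.

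\emph{Identification of the limit.} Consider a subsequence along which $(\delta_nT_n,Y_n)\inlaw(\cT,Y)$. By Skorokhod's representation theorem, we may assume that the convergence is almost sure. For $j\ge1$, the definition of $Y_n$ gives
\[
\frac{\Lambda_{T_n}(j)}{n^2}=\delta_n\Bigl(\frac{2(n-1)}{nb_n}+\int_0^{(j-1)\delta_n}Y_n(x)\dd x\Bigr).
\]
The left-hand side is the mass that the distance law of $\delta_nT_n$ puts at $j\delta_n$, and the mass at $0$ is $1/n$. Since $Y_n\to Y$ boundedly and almost everywhere, $\int_0^xY_n$ converges locally uniformly to $\Lambda(x):=\int_0^xY$. Integrating continuous functions with compact support, we see that the distance law of $\cT$ has density $\Lambda$. This function is Lipschitz, and its right derivative is $Y$. In particular $Y$ is determined by $\cT$, so the limit does not depend on the subsequence. This proves (i).

\emph{The jumps.} Assume \eqref{eq:hubs}. Since $\Lambda'$ is a function of $\cT$, the convergence of $Y_n$ holds jointly with \eqref{eq:hubs}. Write $\Delta y(x):=y(x)-y(x-)$. Let $r\ge3$, and let $\varphi$ be continuous with compact support in $(0,\infty)$. By \eqref{eq:jumps} and \eqref{eq:YX}, the difference between
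\[
J_n:=\sum_{x>0}\varphi(x)(\Delta Y_n(x))^r\qquad\text{and}\qquad J_n':=\sum_{\{u,v\}}\varphi(\delta_nd(u,v))\Bigl(\frac{2\kappa_u\kappa_v}{b_n^2}\Bigr)^r
\]
tends to zero in probability.

If $g$ is continuous and vanishes near $0$, then $y\mapsto\sum_x\varphi(x)g(\Delta y(x))$ is continuous in the Skorokhod topology. The jumps of absolute size at most $\gamma$ contribute at most $\|\varphi\|_\infty\gamma^{r-2}\sum_x(\Delta Y_n(x))^2$ to $|J_n|$, and the last sum is tight by \eqref{eq:second}. Next, a pair $e$ that is not contained in $\{v_{n,1},\dots,v_{n,L}\}$ has $|w_e|\le2\max\{s_n^{-1},L^{-1/2}\}$. Since $\sum_ew_e^2\le2$, such pairs contribute at most $C\|\varphi\|_\infty\max\{s_n^{-1},L^{-1/2}\}$ to $|J_n'|$ on $\mathcal G_n$. Let $n\to\infty$, and then $\gamma\to0$ and $L\to\infty$. We obtain the joint convergence of $J_n$ and $J_n'$ to the two sides of
\[
\sum_{x>0}\varphi(x)(\Delta\Lambda'(x))^r=\sum_{i<j}\varphi(\rho_{ij})(2\theta_i\theta_j)^r ,
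\]
where $\varphi(0)=\varphi(\infty)=0$. So this equality holds almost surely. Using a countable dense family of functions $\varphi$, we get that almost surely, for all $x\in(0,\infty)$ and $r\ge3$,
\begin{equation}\label{eq:atoms}
(\Delta\Lambda'(x))^r=\sum_{i<j:\ \rho_{ij}=x}(2\theta_i\theta_j)^r .
\end{equation}
The square of the sum for $r=3$ equals the sum for $r=6$, so there is at most one non-zero term.

It remains to show that $\rho_{ij}\notin\{0,\infty\}$ when $\theta_j>0$. By \eqref{eq:second},
\[
\lim_{\gamma\to0}\limsup_{n\to\infty}\E\Bigl[\sum_{e:\ \delta_nd(e)\notin[\gamma,1/\gamma]}w_e^2\,;\,\mathcal G_n\Bigr]=0 .
\]
For $e=\{v_{n,i},v_{n,j}\}$, the variable $(s_n/b_n)^2w_e$ converges to $2\theta_i\theta_j$, jointly with $\delta_nd(e)$. The claim follows. Together with \eqref{eq:atoms}, it proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

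We first check that conditioned Galton--Watson trees fall under Theorem \ref{thm:general}. In view of Section \ref{sec:appl}, we allow an infinite variance. Let $\xi_1,\xi_2,\dots$ be independent copies of an aperiodic offspring variable $\xi$ of mean one, and let $S_n:=\xi_1+\dots+\xi_n$. Suppose that
\begin{equation}\label{eq:doa}
(S_n-n)/b_n\ \text{ converges in distribution to a non-degenerate stable law of index }\beta\in(1,2].
\end{equation}
Then $b_n$ is regularly varying of index $1/\beta$, so $b_n\to\infty$ and $b_n/n\to0$. We turn $\T_n$ into a tree on $[n]$ by labelling its vertices uniformly at random and forgetting the root and the order.

\begin{lemma}\label{lem:GW}
Under \eqref{eq:doa}, the tree $\T_n$ is uniform given its degrees and satisfies condition (a) of Theorem \ref{thm:general}. If $\beta=2$, then $\max_v\deg(v)/b_n\to0$ in probability. If \eqref{eq:xi} holds and $b_n=\sigma\sqrt n$, then $s_n/b_n\to1$ in probability.
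\end{lemma}

\begin{proof}
Let $f(j):=j!\,\Prob(\xi=j)$. The probability of a labelled tree is proportional to
\[
\sum_{u\in[n]}f(\deg(u))\prod_{v\ne u}f(\deg(v)-1),
\]
where $u$ is the position of the root. This depends only on the degrees.

By the cycle lemma, the numbers of children of the vertices $1,\dots,n$ are distributed as $(\xi_1,\dots,\xi_n)$ conditioned on $S_n=n-1$. In this representation $\kappa_v=\xi_v-1$, except at the root, where $\kappa_v=\xi_v-2$. So $s_n$ differs from $(\sum_v(\xi_v-1)^2)^{1/2}$ by at most one. If an event $A$ depends on $\lceil n/2\rceil$ of the variables $\xi_i$, then Gnedenko's local limit theorem gives, for large $n$,
\begin{equation}\label{eq:transfer}
\Prob(A\mid S_n=n-1)\le\Prob(A)\,\frac{\max_j\Prob(S_{\lfloor n/2\rfloor}=j)}{\Prob(S_n=n-1)}\le C_\xi\,\Prob(A).
\end{equation}

Without conditioning, the following facts are classical; see \cite[Chapter XVII]{Feller}. The sum $b_n^{-2}\sum_{i\le n/2}(\xi_i-1)^2$ converges in distribution to a positive finite limit. This limit is stable of index $\beta/2$ if $\beta<2$, and constant if $\beta=2$. It equals $1/2$ under \eqref{eq:xi} with $b_n=\sigma\sqrt n$. If $\beta=2$, then $\max_{i\le n}\xi_i/b_n\to0$ in probability. The lemma follows on applying \eqref{eq:transfer} to each half of $(\xi_1,\dots,\xi_n)$.
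\end{proof}

For the rest of the section, $\cT$ is the Brownian CRT and $\Lambda$ is its distance profile.

\begin{lemma}\label{lem:C1}
Part (i) of Theorem \ref{thm:main} and the convergence \eqref{eq:GW} hold.
\end{lemma}

\begin{proof}
Take $b_n=\sigma\sqrt n$. Condition (a) of Theorem \ref{thm:general} holds by Lemma \ref{lem:GW}, and condition (b) is Aldous' theorem. This gives \eqref{eq:GW} and the Lipschitz property. Along a subsequence, \eqref{eq:hubs} holds with $\theta_i=0$ for all $i$. So $\Lambda'$ has no jumps, and $\Lambda(x)=\int_0^x\Lambda'$ is continuously differentiable. Finally, $Y_n(0)=(s_n^2-4)/b_n^2\to1$ in probability, whence $\Lambda'(0)=1$.
\end{proof}

The other statements concern only the limit, so we are free to choose the approximating trees. We shall use the classical fact that sums over distinct indices turn into Hermite polynomials in the limit; see, e.g., \cite{DM}. Define these polynomials by
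\[
\sum_{r\ge0}H_r(x,v)\frac{z^r}{r!}=e^{zx-z^2v/2}.
\]
For $h>0$ and $i\ge0$, put
\[
Z_{h,i}:=\frac{\Lambda'((i+1)h)-\Lambda'(ih)}{\sqrt h},\qquad V_{h,i}:=\frac2h\int_{ih}^{(i+1)h}\Lambda(x)\dd x .
\]

\begin{lemma}\label{lem:hermite}
For $r\in\N$ and $0\le x\le y$,
\begin{equation}\label{eq:kolmogorov}
\E\bigl[(\Lambda'(y)-\Lambda'(x))^{2r}\bigr]\le C_r(y-x)^r .
\end{equation}
For $r\ge2$, $t>0$ and $0<h\le1$,
\begin{equation}\label{eq:hermite}
\E\Bigl[\Bigl(h\sum_{0\le i<t/h}H_r(Z_{h,i},V_{h,i})\Bigr)^2\Bigr]\le C_{r,t}\,h^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
For even $n$, let $T_n$ be uniform among the trees on $[n]$ in which the first $n/2-1$ vertices have degree three and the others are leaves. Up to the labels, this is a uniform full binary tree with an extra leaf attached to the root. It is well known that $n^{-1/2}T_n\inlaw\cT$. This is the binary case of Aldous' theorem, with $\sigma=1$; see also \cite{CH}. Here $\kappa_v=\pm1$ for all $v$, so $s=\sqrt n$ and $\kappa_*/s\to0$. Theorem \ref{thm:general} applies with $b_n=s$ and $\delta_n=\eps$.

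Let $I:=(x/\eps,y/\eps]$. Since $w_e^2=4/n^2$, the sum $\sum_{d(e)\in I}w_e^2$ is twice the mass of $(x,y]$ under the distance law of $\eps T_n$. As $\Lambda'$ is continuous, we have, jointly for finitely many intervals,
\begin{equation}\label{eq:cubic}
X(I)\inlaw\Lambda'(y)-\Lambda'(x),\qquad\sum_{d(e)\in I}w_e^2\inlaw2\int_x^y\Lambda,\qquad\sum_{d(e)\in I}w_e^j\to0\quad(j\ge3).
\end{equation}
Also, $\limsup_n\lambda_q(I)\le y-x$ for every $q$.

We apply Lemma \ref{lem:forest} with $q=2r$. Patterns with a vertex of degree at least three contribute $O(\kappa_*/s)=o(1)$. Every other pattern is a disjoint union of paths and cycles, where a double edge counts as a cycle. Deleting one edge from each cycle leaves a forest. This forest has at least $r$ edges, and at least $4r/3$ edges if there is no double edge. The first bound gives $\E[X(I)^{2r}]\le C_r\lambda_{2r}(I)^r+o(1)$, and \eqref{eq:kolmogorov} follows by Fatou's lemma.

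Now let $I_i:=(ih/\eps,(i+1)h/\eps]$. Let $U_i$ be the sum of $w_{e_1}\cdots w_{e_r}$ over all $r$-tuples of distinct pairs with distances in $I_i$. Then $U_i/r!$ is the coefficient of $z^r$ in the formal series
\[
\prod_{d(e)\in I_i}(1+zw_e)=\exp\Bigl(\sum_{j\ge1}\frac{(-1)^{j-1}z^j}{j}\sum_{d(e)\in I_i}w_e^j\Bigr).
\]
By \eqref{eq:cubic}, jointly in $i$,
\[
U_i\inlaw H_r(\sqrt h\,Z_{h,i},hV_{h,i})=h^{r/2}H_r(Z_{h,i},V_{h,i}).
\]
As above, $\limsup_n\E[U_i^2]\le C_rh^r$. If $i\ne j$, the $2r$ pairs in each term of $U_iU_j$ are distinct, so the pattern has no double edge. Hence $\limsup_n|\E[U_iU_j]|\le C_rh^{4r/3}$. By Fatou's lemma, the left-hand side of \eqref{eq:hermite} is at most
\[
C_{r,t}\,h^{2-r}\bigl(h^{-1}h^r+h^{-2}h^{4r/3}\bigr)=C_{r,t}\bigl(h+h^{r/3}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:C1}, only (ii) and (iii) remain. Let $h\to0$ along the negative powers of $2$. The bounds \eqref{eq:hermite} are then summable. So almost surely, for all $r\ge2$ and all rational $t>0$,
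\begin{equation}\label{eq:as}
h\sum_{0\le i<t/h}H_r(Z_{h,i},V_{h,i})\longrightarrow0 .
\end{equation}
Fix such an outcome. For even $r\ge0$, let $M_{r,h}$ be the positive measure with mass $hZ_{h,i}^r$ at $ih$ for each $i\ge0$. Statement (ii) says that, for all $t\ge0$,
\[
M_{r,h}([0,t))\longrightarrow\E[\zeta^r]\int_0^t(2\Lambda)^{r/2},
\]
where $\zeta$ is a standard normal variable. We prove this by induction on even $r$. It is clear for $r=0$.

For $r\ge2$, write $H_r(x,v)=x^r+\sum_{j=1}^{r/2}c_{r,j}x^{r-2j}v^j$. The generating function shows that $\E[H_r(\zeta,1)]=0$. By continuity of $\Lambda$, we have $V_{h,i}-2\Lambda(ih)\to0$ uniformly for $ih<t$. By the induction hypothesis, the measures $M_{r-2j,h}$ converge weakly on $[0,t)$ for $j\ge1$. So \eqref{eq:as} gives, for rational $t$,
\[
M_{r,h}([0,t))\longrightarrow-\sum_{j=1}^{r/2}c_{r,j}\,\E[\zeta^{r-2j}]\int_0^t(2\Lambda)^{r/2}=\E[\zeta^r]\int_0^t(2\Lambda)^{r/2}.
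\]
This extends to all $t$ by monotonicity, which proves (ii).

We turn to (iii). By \eqref{eq:kolmogorov} and Kolmogorov's criterion, the continuous function $\Lambda'$ is locally H\"older of every order $\alpha<1/2$. It has compact support, because $\cT$ is compact, so it is globally H\"older.

Let $J$ be a non-degenerate subinterval of $[0,\diam\cT]$. Since $\cT$ is connected and $\mu$ has full support, the distance law has support $[0,\diam\cT]$. So $\Lambda$ is not identically zero on $J$. If $\Lambda'$ were H\"older of order $1/2$ on $J$ with constant $L$, then (ii) would give
\[
(r-1)!!\int_J(2\Lambda)^{r/2}\le L^r|J|
\]
for all even $r$. This is impossible, because the $r$-th root of the left-hand side tends to infinity.

Finally, keep the outcome fixed, and let $J$ be a non-degenerate compact interval in the open set $\{\Lambda>0\}$. Let $W$ be uniform on $J$ and independent of $\zeta$. By (ii), the moments of $Z_{h,\lfloor W/h\rfloor}^2$ converge to those of $2\Lambda(W)\zeta^2$. The latter variable has an exponential moment, so we have convergence in distribution, and the limit has no atom at $0$. On the other hand, $Z_{h,\lfloor x/h\rfloor}\to0$ at every point $x$ where $\Lambda'$ is differentiable. These points therefore form a null subset of $J$.
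\end{proof}

\section{Further applications}\label{sec:appl}

Theorem \ref{thm:general} does not require the limit to be Brownian. We apply it to two families of trees with branch points of infinite degree.

\subsection{Stable trees}

Suppose that $\xi$ is aperiodic, has mean one and satisfies \eqref{eq:doa}. List the vertices of $\T_n$ in depth-first order. The height function of $\T_n$ records their depths. The \L ukasiewicz path is the walk whose steps are their numbers of children minus one. Rescale time by $n$, multiply the height function by $b_n/n$, and divide the \L ukasiewicz path by $b_n$. Duquesne \cite{Duquesne} proved that the two processes converge jointly in the Skorokhod topology. The path converges to a normalized excursion $\mathcal X$ of a spectrally positive stable process, and the height function to the continuous height process $\mathcal H$ of $\mathcal X$. The \emph{stable tree} $\cT_\beta$ is the quotient of $[0,1]$ under the pseudo-distance
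\[
d_{\mathcal H}(t,t'):=\mathcal H(t)+\mathcal H(t')-2\min_{[t\wedge t',\,t\vee t']}\mathcal H,
\]
equipped with the image of Lebesgue measure.

If $\beta<2$, the jumps of $\mathcal X$ have distinct sizes $\theta_1>\theta_2>\dots>0$, and their times $t_1,t_2,\dots$ are dense in $[0,1]$. These times correspond to the branch points of $\cT_\beta$.

\begin{theorem}\label{thm:stable}
Let $\beta\in(1,2]$. Almost surely, the distance law of $\cT_\beta$ has a Lipschitz density $\Lambda_\beta$ with a c\`adl\`ag right derivative $\Lambda_\beta'$. Under \eqref{eq:doa},
\[
\left(\frac{\Lambda_{\T_n}(\lfloor xn/b_n\rfloor+2)-\Lambda_{\T_n}(\lfloor xn/b_n\rfloor+1)}{b_n^2}\right)_{x\ge0}\inlaw\Lambda'_\beta\qquad\text{in }D[0,\infty].
\]
If $\beta=2$, then $\Lambda_\beta'$ is continuous. If $\beta<2$, then $\Lambda_\beta'$ jumps by $2\theta_i\theta_j$ at $d_{\mathcal H}(t_i,t_j)$ for every $i<j$, and has no other jumps. In that case, the points where $\Lambda_\beta$ is not differentiable are dense in $[0,\diam\cT_\beta]$.
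\end{theorem}

\begin{proof}
Condition (a) of Theorem \ref{thm:general} holds by Lemma \ref{lem:GW}. The distance between two vertices of $\T_n$ is given by the discrete analogue of $d_{\mathcal H}$, up to an error of at most two. So Duquesne's theorem gives condition (b). If $\beta=2$, Lemma \ref{lem:GW} and Theorem \ref{thm:general}(ii) show that there are no jumps.

Let $\beta<2$. Convergence in the Skorokhod topology implies that the size and the time of the $i$-th largest jump of the rescaled \L ukasiewicz path converge to $\theta_i$ and $t_i$. Hence \eqref{eq:hubs} holds with $\rho_{ij}=d_{\mathcal H}(t_i,t_j)$, and Theorem \ref{thm:general}(ii) identifies the jumps. The pairs $(t_i,t_j)$ with $i\ne j$ are dense in $[0,1]^2$, and $d_{\mathcal H}$ maps $[0,1]^2$ continuously onto $[0,\diam\cT_\beta]$. This proves the last claim.
\end{proof}

\subsection{Inhomogeneous continuum random trees}

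Let $\theta_0\ge0$ and $\theta_1\ge\theta_2\ge\dots\ge0$ be constants with $\sum_{i\ge0}\theta_i^2=1$, and suppose that $\theta_0>0$ or $\sum_i\theta_i=\infty$. Aldous and Pitman \cite{AP} associated with these parameters an inhomogeneous continuum random tree $\cT_{\boldsymbol\theta}$. It is the Brownian CRT when $\theta_0=1$, and it need not be compact in general. We use the following result of Blanc-Renaudie \cite{BR}, written in our notation. Let $T_n$ be uniform among the trees on $[n]$ with a given degree sequence. If $s_n\to\infty$, $s_n/n\to0$ and $\deg(v_{n,i})/s_n\to\theta_i$ for all $i\ge1$, then $(s_n/n)T_n\inlaw\cT_{\boldsymbol\theta}$ in the Gromov--Prokhorov topology.

\begin{theorem}\label{thm:icrt}
Almost surely, the distance law of $\cT_{\boldsymbol\theta}$ has a Lipschitz density. If $\theta_2=0$, this density is almost surely continuously differentiable on $[0,\infty)$. If $\theta_2>0$, it almost surely has a corner in $(0,\infty)$.
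\end{theorem}

\begin{proof}
Let $b_n:=n^{1/3}$. Take one vertex of degree $2+\lfloor\theta_ib_n\rfloor$ for each $1\le i\le\ln n$, and $\lfloor\theta_0^2b_n^2/2\rfloor$ further vertices of degree three. A tree with these branch points has $\theta_0^2b_n^2/2+O(b_n\ln n)$ leaves. For large $n$, we complete the degree sequence with vertices of degree two. Then $s_n/b_n\to1$ and $\deg(v_{n,i})/b_n\to\theta_i$. So conditions (a) and (b) of Theorem \ref{thm:general} hold with limit $\cT_{\boldsymbol\theta}$, and \eqref{eq:hubs} holds along a subsequence. The density is therefore Lipschitz, and the jumps of its derivative are the non-zero numbers among $2\theta_i\theta_j$, $1\le i<j$.
\end{proof}

\noindent\textbf{Open problem.} For the Brownian CRT, \eqref{eq:power} shows that $\Lambda'$ has the even power variations of a Brownian motion run at speed $2\Lambda$. We have not determined whether $\Lambda'$ is a semimartingale in its own filtration, nor whether it is non-differentiable at every point of $(0,\diam\cT)$.

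\end{document}
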